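\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\SD}{\mathcal{SD}}

\title{A short proof of the Frankl--Kiselev--Kupavskii conjecture\\
on symmetric differences of intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl, Kiselev and Kupavskii conjectured that, for $n>10k$, an intersecting
family of $k$-subsets of $[n]$ has at most
$\sum_{\ell=0}^{k-1}\binom{n-1}{2\ell}$ distinct symmetric differences.
Feng, Huang, Wang and Wu proved this for $n\ge100k\ln k$ and $k\ge50$, and
showed that in this range only stars attain the bound. We give a short,
self-contained proof of their theorem that uses only elementary averaging.
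It works for all $n\ge10(k-1)$, so it also proves the full conjecture.
\end{abstract}

\section{Introduction}

A family $\F\subseteq\binom{[n]}k$ is \emph{intersecting} if any two of its
members meet. The \emph{full star} at $x$ is
$\mathcal S_x=\{F\in\binom{[n]}k:x\in F\}$, and its subfamilies are called
\emph{stars}. Write
\[
\SD(\F)=\{F\triangle G:F,G\in\F\}.
\]

\paragraph{Previous results.}
Frankl~\cite{F} proved that, among intersecting families, full stars have the
largest number of differences $F\setminus G$ when $n\ge k(k+3)$. Frankl,
Kiselev and Kupavskii~\cite{FKK} proved the same for $n\ge50k\ln k$ and
$k\ge50$. They conjectured that full stars also maximize $|\SD(\F)|$ when
$n>10k$, and remarked that the method of~\cite{F} gives this for $n>3k^2$.

To our knowledge, the best previous result on this conjecture is that of Feng,
Huang, Wang and Wu~\cite[Theorem~1.2]{FHWW}. They proved it, with the equality
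case stated below, for $n\ge100k\ln k$ and $k\ge50$. Their proof uses a
concentration inequality from~\cite{FKK}, the Kruskal--Katona theorem, and
estimates for the diversity of an upper shadow of $\F$. It treats the ranges
$n\ge60k^{3/2}$ and $n<60k^{3/2}$ separately.

\paragraph{What is new.}
We prove the following theorem with none of these tools, with no division into
ranges, and without using any result from the literature.

\begin{theorem}\label{thm}
Let $k\ge2$ and $n\ge10(k-1)$. If $\F\subseteq\binom{[n]}k$ is intersecting,
then
\[
|\SD(\F)|\le\sum_{\ell=0}^{k-1}\binom{n-1}{2\ell}.
\]
Equality holds if and only if $\F\subseteq\mathcal S_x$ and
$|\SD(\F)|=|\SD(\mathcal S_x)|$ for some $x\in[n]$.
\end{theorem}

This contains the theorem of~\cite{FHWW}. Since the case $k=1$ is trivial, it
also proves the conjecture of~\cite{FKK}.

The general plan comes from~\cite{FKK,FHWW}: label each largest difference by a
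point, find a popular label $x$, and compare the differences that contain $x$
with the missing differences that avoid $x$. The use of disjoint differences to
locate the centre of a star goes back to~\cite{F}. The simplification rests on
two observations. First, disjoint symmetric differences of size $2k-2$ always
have the same label (Lemma~\ref{lem}). Second, one random experiment then
finds the popular label and also makes the comparison: choose two sets
independently, and then a third set disjoint from both.

\section{Proof of Theorem~\ref{thm}}

Put $d=2k-2$, so that $n\ge5d$, and put
$T=\sum_{\ell=0}^{k-1}\binom{n-1}{2\ell}$. Let $\U$ be the family of subsets of
$[n]$ whose size is even and at most $d$. Since
$|F\triangle G|=2k-2|F\cap G|$, we have $\SD(\F)\subseteq\U$.

For any point $x$, exactly $T$ members of $\U$ avoid $x$. These are precisely
the members of $\SD(\mathcal S_x)$: split such a set of size $2\ell$ into equal
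halves, and add to both halves the same $k-\ell$ further points, one of which is
$x$. So the theorem holds for stars. It remains to show that
\[
\text{if } |\SD(\F)|\ge T, \text{ then $\F$ is a star.}
\]
Assume from now on that $|\SD(\F)|\ge T$.

The members of $\U$ containing a given point have sizes $d-2j$ with
$0\le j\le k-2$, and there are $N_j=\binom{n-1}{d-2j-1}$ of size $d-2j$. We have
$N_0=\frac dn\binom nd\le\frac15\binom nd$. Also $N_j\le16^{-j}N_0$, because
$\binom{n-1}{i-1}\big/\binom{n-1}{i}=\frac{i}{n-i}\le\frac14$ for $1\le i\le d$.
Hence
\begin{equation}\label{eq:W}
W:=\sum_{j=0}^{k-2}2^jN_j\le\frac87\cdot\frac15\binom nd<\frac14\binom nd .
\end{equation}

\subsection*{Colours and holes}

For each $d$-set $D\in\SD(\F)$, fix one representation $D=F\triangle G$ with
$F,G\in\F$. Then $F\cap G$ consists of a single point, which lies outside $D$.
Call this point the \emph{colour} of $D$. Call the remaining $d$-subsets of
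$[n]$, those not in $\SD(\F)$, \emph{holes}.

\begin{lemma}\label{lem}
\textup{(a)} If $D$ has colour $x$, then every $B\in\F$ with $|B\cap D|\le1$
contains $x$.

\textup{(b)} Disjoint coloured sets have the same colour.
\end{lemma}

\begin{proof}
(a) Write $D=F\triangle G$ with $F,G\in\F$ and $F\cap G=\{x\}$. A member of $\F$
that avoids $x$ must meet both $F\setminus\{x\}$ and $G\setminus\{x\}$, which
are disjoint subsets of $D$.

(b) Let $D$ have colour $x$, and let $F'\triangle G'$ be disjoint from $D$,
where $F',G'\in\F$ and $F'\cap G'=\{y\}$. The sets $F'$ and $G'$ can meet $D$
only in $y$. By (a) both contain $x$, so $x=y$.
\end{proof}

\subsection*{Step 1: more than a quarter of all $d$-sets have the same colour}

Every hole lies in $\U\setminus\SD(\F)$. By~\eqref{eq:W}, the number of holes is
therefore at most
\begin{equation}\label{eq:holes}
|\U|-T=\sum_{j=0}^{k-2}N_j<\frac14\binom nd .
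\end{equation}
Choose two $d$-sets $A,A'$ independently and uniformly at random. Then choose a
uniformly random $d$-set $H$ disjoint from both. By symmetry, $H$ is uniformly
distributed on $\binom{[n]}d$. If $A$ and $A'$ are coloured and their colours
differ, then $H$ is a hole by Lemma~\ref{lem}(b).

Suppose that each colour is used on at most a quarter of the $d$-sets.
By~\eqref{eq:holes}, $A$ is coloured with probability at least $\frac34$. Given
any coloured $A$, the set $A'$ has another colour with probability at least
$\frac34-\frac14=\frac12$. So $H$ is a hole with probability at least
$\frac38$, contradicting~\eqref{eq:holes}.

Thus some colour $x$ is used on $a$ sets, where $a>\frac14\binom nd>W$.

\subsection*{Step 2: every member of $\F$ contains $x$}

Let $h$ be the number of holes avoiding $x$. Let $s_j$ be the number of members
of $\SD(\F)$ of size $d-2j$ containing $x$, and put $s=\sum_{j=0}^{k-2}s_j$.
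At most $T-h$ members of $\SD(\F)$ avoid $x$, so $T\le|\SD(\F)|\le T-h+s$.
Therefore
\begin{equation}\label{eq:hs}
h\le s .
\end{equation}

Fix $j$ with $0\le j\le k-2$. Choose, independently and uniformly at random, a
$d$-set $A$ avoiding $x$ and a $(d-2j)$-set $S$ containing $x$. Then choose a
uniformly random $d$-subset $H$ of $V=[n]\setminus(A\cup S)$. By symmetry, $H$
is uniformly distributed on the $d$-sets avoiding $x$.

Condition on any $A$ and $S$ such that $A$ has colour $x$ and $S\in\SD(\F)$.
Write $S=F\triangle B$ with $F,B\in\F$ and $x\notin B$. The set
$B\setminus S=F\cap B$ has $j+1$ points; let $J$ consist of any $j$ of them.

If $H$ misses $J$, then $|B\cap H|\le1$, so $H$ cannot have colour $x$ by
Lemma~\ref{lem}(a). Being disjoint from $A$, it cannot have any other colour by
Lemma~\ref{lem}(b). So $H$ is a hole whenever it misses $J$. Since
$|V|\ge n-2d+2j\ge2d+j$, the conditional probability that $H$ misses $J$ is
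\[
\prod_{0\le i<|J\cap V|}\Bigl(1-\frac d{|V|-i}\Bigr)\ge2^{-j}.
\]
Averaging over $A$ and $S$ gives
\[
\frac h{\binom{n-1}d}=\Pr(H\text{ is a hole})
\ge\frac a{\binom{n-1}d}\cdot\frac{s_j}{N_j}\cdot2^{-j},
\qquad\text{that is,}\qquad as_j\le2^jN_j\,h .
\]
Summing over $j$ and using~\eqref{eq:hs}, we obtain
\[
as\le Wh\le Ws .
\]
Since $a>W$, this forces $s=0$: no member of $\SD(\F)$ contains $x$. As $x$ is a
colour, it lies in some member of $\F$, and hence it lies in all of them. So
$\F$ is a star. \qed

\begin{remark}
The constant $10$ was chosen to keep the arithmetic simple. The same proof gives
Theorem~\ref{thm} for $n\ge8(k-1)=4d$. In that range
$N_j\le\frac14\,9^{-j}\binom nd$, so there are at most $\frac9{32}\binom nd$
holes, and $W\le\frac9{28}\binom nd$. Since
\[
\frac{23}{32}\Bigl(\frac{23}{32}-\frac9{28}\Bigr)=\frac{2047}{7168}
>\frac{2016}{7168}=\frac9{32},
\]
Step~1 gives a colour used on $a>\frac9{28}\binom nd\ge W$ sets. Step~2 needs
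only $a>W$ and $n\ge4d$. We do not claim that this range is best possible.
\end{remark}

\end{document}
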